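\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,mathptmx}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{({#1}\,|\,{#2})}
\newcommand{\dual}[2]{\langle{#1},{#2}\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title[Final value problems via one energy estimate]{Well-posedness of parabolic
final value problems\\ from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Christensen and Johnsen that
final value problems for Lax--Milgram operators are well posed on a graph normed data
space. It rests on the elementary energy inequality and on three substitutions: a
solution is integrated in time, multiplied by $t$, or rescaled in time. These replace
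the quoted existence theory for the Cauchy problem, the resolvent estimates, the
generation theorem for analytic semigroups and the distributional Leibniz rule of the
earlier proofs. For the heat equation with non-zero Dirichlet data, the improper
integral in the compatibility condition is obtained from an exact formula for its
truncations.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sect}

The purpose of this article is to give a simpler proof of the well-posedness theorem
for parabolic final value problems due to Christensen and Johnsen \cite{ChJo18}.

The model case is heat conduction in a smooth bounded open set $\Omega\subset\R^n$ with
boundary $\Gamma$. A temperature $u$ is to be recovered from its value at a time $T>0$:
\begin{equation}\label{heat-fvp}
\left\{
\begin{aligned}
  \partial_t u-\Delta u&=f &&\quad\text{in $Q=\,]0,T[\,\times\Omega$},\\
  u&=g &&\quad\text{on $S=\,]0,T[\,\times\Gamma$},\\
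  u(T)&=u_T &&\quad\text{in $\Omega$}.
\end{aligned}
\right.
\end{equation}

\subsection{Background}
Let $f=0$ and $g=0$. If $u_T$ is an eigenfunction of the Dirichlet Laplacian $-\Delta_D$
with eigenvalue $\lambda_j$, then $u(0)=e^{T\lambda_j}u_T$. Since $\lambda_j\to\infty$,
the $L_2$-norm of $u_T$ cannot control $u$. Miranker \cite{Mir61} responded to this
difficulty, on the real line, by shrinking the data space. In \cite{ChJo18} the exact data
space was identified, with source terms included and without self-adjointness. Johnsen
later condensed the proof \cite{Joh19a} and extended it to coercive forms \cite{Joh19b}.

\subsection{The Abstract Final Value Problem}
Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of separable Hilbert
spaces, with norms $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. Thus the embeddings are
continuous and dense, $V^*$ is the antidual of $V$, and the duality
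$\dual{\cdot}{\cdot}$ extends the inner product $\ip{\cdot}{\cdot}$ of $H$. Let $a$ be a
sesquilinear form on $V$ such that, for some $M,\alpha>0$,
\begin{equation}\label{form-eq}
  |a(u,v)|\le M\|u\|\,\|v\|,\qquad \Re a(v,v)\ge\alpha\|v\|^2\qquad\text{for $u,v\in V$}.
\end{equation}
By the Lax--Milgram lemma, $\dual{\A u}{v}=a(u,v)$ defines an isomorphism
$\A\colon V\to V^*$. Its restriction to $D(A)=\A^{-1}(H)$ is denoted by $A$. For
$f\in L_2(0,T;V^*)$ and $u_T\in H$ the problem is
\begin{equation}\label{fvp}
  u'+\A u=f\quad\text{in $\mathcal D'(0,T;V^*)$},\qquad u(T)=u_T,
\end{equation}
and solutions are sought in the space
\begin{equation}\label{X-eq}
\begin{split}
  X&=L_2(0,T;V)\cap C([0,T];H)\cap H^1(0,T;V^*),\\
  \|u\|_X^2&=\sup_{0\le t\le T}|u(t)|^2+\int_0^T\big(\|u\|^2+\|u\|_*^2+\|u'\|_*^2\big)\,dt.
\end{split}
\end{equation}

The following is Theorem~1 of \cite{ChJo18}, in the full form of Theorems~7 and 8 there.
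Part (i) contains the facts that give the statement a meaning, and these are proved
below as well.

\begin{Theorem}\label{main-thm}
{\rm (i)} The operators $-A$ and $-\A$ generate $C_0$-semigroups $e^{-tA}$ on $H$ and
$e^{-t\A}$ on $V^*$, which agree on $H$. The operator $e^{-TA}$ is injective, so it has an
inverse $e^{TA}$ with domain $D(e^{TA})=e^{-TA}(H)$. For $f\in L_2(0,T;V^*)$, the
$V^*$-valued Bochner integral
\begin{equation}
  y_f=\int_0^Te^{-(T-s)\A}f(s)\,ds
\end{equation}
belongs to $H$.

{\rm (ii)} Problem \eqref{fvp} is solvable in $X$ if and only if
\begin{equation}\label{cc-eq}
  u_T-y_f\in D(e^{TA}).
\end{equation}
The solution is then unique, and it is the following sum of two elements of $X$:
\begin{equation}\label{sol-eq}
  u(t)=e^{-tA}e^{TA}(u_T-y_f)+\int_0^te^{-(t-s)\A}f(s)\,ds.
\end{equation}

{\rm (iii)} The data satisfying \eqref{cc-eq} form a Hilbert space $Y$ under the norm
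\begin{equation}\label{Y-eq}
  \|(f,u_T)\|_Y^2=|u_T|^2+\int_0^T\|f\|_*^2\,dt+|e^{TA}(u_T-y_f)|^2,
\end{equation}
and deleting $|u_T|^2$ gives an equivalent norm. The map $(f,u_T)\mapsto u$ is an
isomorphism $Y\to X$. In particular $\|u\|_X\le C\|(f,u_T)\|_Y$.
\end{Theorem}

Parts (ii) and (iii) follow quickly once the Cauchy problem is solved, Duhamel's formula
is known in $V^*$, and $e^{-TA}$ is known to be injective. The work lies in these three
facts. In \cite{ChJo18}, and also in \cite{Joh19a}, which is the shortest account we
know, they are drawn from
\begin{itemize}
\item[(a)] Lions' existence theorem, which is quoted, and the formula
  $\partial_t|u|^2=2\Re\dual{u'}{u}$ for $u\in X$, which requires regularisation;
\item[(b)] resolvent estimates in a complex sector, both in $H$ and in $V^*$, followed by
  the generation theorem for analytic semigroups, which is also quoted;
\item[(c)] a Leibniz rule for the vector distribution $e^{-(T-t)\A}u(t)$, which requires
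  another regularisation.
\end{itemize}

The proof below invokes none of these. We derive the energy inequality only in
$H^1(0,T;V)$, where it is a matter of calculus, and one explicit test function then solves
the Cauchy problem. After that, the inequality is applied to three functions made from a
solution of $u'+\A u=0$:
\begin{equation}
  \int_0^tu(s)\,ds,\qquad t\,u(t),\qquad u(\lambda t).
\end{equation}
The first gives uniqueness, the generators and Duhamel's formula. The first two together
bound the semigroup on $V^*$. The third gives injectivity. Each device has classical
precedents, which are credited in Section~\ref{notes-ssect}; our contribution is their
combination into a short proof.

\subsection{The Inhomogeneous Heat Problem}
For \eqref{heat-fvp} one takes $V=H^1_0(\Omega)$, $H=L_2(\Omega)$, $V^*=H^{-1}(\Omega)$
and $a(u,v)=\int_\Omega\nabla u\cdot\nabla\bar v\,dx$. Then \eqref{form-eq} holds by
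Poincar\'e's inequality, $\A$ acts as $-\Delta$, and $A=-\Delta_D$. Let $X_1$ and its norm
be given by \eqref{X-eq} with $H^1(\Omega)$ in place of $V$, keeping $H$ and $V^*$. For
$\varphi\in H^{1/2}(\Gamma)$, let $K_0\varphi\in H^1(\Omega)$ be the harmonic function
with trace $\varphi$. We also recover Theorem~2 of \cite{ChJo18}:

\begin{Theorem}\label{heat-thm}
Let $f\in L_2(0,T;H^{-1}(\Omega))$, $g\in H^{1/2}(S)$ and $u_T\in L_2(\Omega)$. The limit
\begin{equation}\label{zg-eq}
  z_g(t)=\lim_{\varepsilon\to0^+}\int_0^{t-\varepsilon}\Delta e^{(t-s)\Delta_D}K_0g(s)\,ds
\end{equation}
exists in $L_2(\Omega)$ for $0<t\le T$; set $z_g(0)=0$. Problem \eqref{heat-fvp} is
solvable in $X_1$ if and only if
\begin{equation}\label{ccg-eq}
  u_T-y_f+z_g(T)\in D(e^{-T\Delta_D}).
\end{equation}
The solution is then unique. With $u_0=e^{-T\Delta_D}(u_T-y_f+z_g(T))$ it equals
\begin{equation}\label{solg-eq}
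  u(t)=e^{t\Delta_D}u_0+\int_0^te^{-(t-s)\A}f(s)\,ds-z_g(t),
\end{equation}
and each term lies in $X_1$. The data satisfying \eqref{ccg-eq} form a Hilbert space
$Y_1$ under the norm
\begin{equation}
  \|(f,g,u_T)\|_{Y_1}^2=|u_T|^2+\|g\|_{H^{1/2}(S)}^2+\int_0^T\|f\|_*^2\,dt+|u_0|^2,
\end{equation}
and $\|u\|_{X_1}\le c\|(f,g,u_T)\|_{Y_1}$.
\end{Theorem}

\subsection{Contents}
Section~\ref{prel-sect} lists the elementary facts that we use. The Cauchy problem and
its semigroups occupy Section~\ref{ivp-sect}. Theorems~\ref{main-thm} and \ref{heat-thm}
are deduced in Sections~\ref{fvp-sect} and \ref{heat-sect}, and
Section~\ref{final-sect} comments on the scope and the origins of the method.

\section{Preliminaries}\label{prel-sect}

Let $B$ be a Hilbert space, and let $\B(B)$ denote its bounded operators. Step functions
are dense in $L_2(0,T;B)$. The space $H^1(0,T;B)$ consists of the primitives
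$u(t)=u(0)+\int_0^tu'(s)\,ds$ with $u'\in L_2(0,T;B)$, and it embeds into $C([0,T];B)$.
If $b$ is a bounded sesquilinear form on $V$ and $u,v\in H^1(0,T;V)$, then insertion of
the primitives and Fubini's theorem give
\begin{equation}\label{product-eq}
  b(u(t),v(t))-b(u(0),v(0))=\int_0^t\big(b(u',v)+b(u,v')\big)\,ds.
\end{equation}
This will be used for $b=a$ and $b=\ip{\cdot}{\cdot}$.

The space $X$ contains $H^1(0,T;V)$. It is complete, because a Cauchy sequence converges
in each of the three spaces in \eqref{X-eq} and the limits agree in $L_2(0,T;V^*)$. For
$u\in X$, the differential equation in \eqref{fvp} is an identity in $L_2(0,T;V^*)$. The
data of the Cauchy problem lie in the Hilbert space
\begin{equation}
  Z=L_2(0,T;V^*)\oplus H.
\end{equation}
By Riesz' theorem, every bounded linear functional on $Z$ has the form
$(f,x)\mapsto\int_0^T\dual{f}{p}\,dt+\ip{x}{h}$ with $p\in L_2(0,T;V)$ and $h\in H$.

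A $C_0$-semigroup on $B$ is a family $E(t)\in\B(B)$, $t\ge0$, with continuous orbits,
$E(0)=I$ and $E(t+s)=E(t)E(s)$. Its generator is $Gx=\lim_{t\to0^+}t^{-1}(E(t)x-x)$,
defined where the limit exists in $B$. The generator determines the semigroup, which
justifies the notation $E(t)=e^{tG}$. No other semigroup theory is needed.

\section{Energy Analysis of Initial Value Problems}\label{ivp-sect}

The Cauchy problem $u'+\A u=f$, $u(0)=x$ will be written $\Pc u=(f,x)$, in terms of the
bounded operator
\begin{equation}
  \Pc\colon X\to Z,\qquad \Pc u=(u'+\A u,\,u(0)).
\end{equation}
Vectors are identified with constant functions of $t$. For $u\in X$ the primitive
$w(t)=\int_0^tu(s)\,ds$ lies in $H^1(0,T;V)$, and integration of the equation shows that
\begin{equation}\label{prim-eq}
  \Pc u=(0,x)\quad\Longrightarrow\quad \Pc w=(x,0).
\end{equation}

\subsection{Existence and Uniqueness}

\begin{Proposition}\label{ivp-prop}
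The operator $\Pc$ is bijective, and for a constant $C$ independent of $T$,
\begin{equation}\label{energy-eq}
  \|u\|_X\le C\|\Pc u\|_Z\qquad\text{for $u\in X$}.
\end{equation}
\end{Proposition}

\begin{proof}
First let $u\in H^1(0,T;V)$ and $f=u'+\A u$. Then
$2\Re\ip{u'}{u}=2\Re\dual{f}{u}-2\Re a(u,u)\le\alpha^{-1}\|f\|_*^2-\alpha\|u\|^2$,
so \eqref{product-eq} gives
\begin{equation}
  |u(t)|^2+\alpha\int_0^t\|u\|^2\,ds\le|u(0)|^2+\alpha^{-1}\int_0^t\|f\|_*^2\,ds.
\end{equation}
As $\|u\|_*\le c\|u\|$ and $\|u'\|_*\le\|f\|_*+M\|u\|$, this proves \eqref{energy-eq} on
$H^1(0,T;V)$.

If $u\in X$ and $\Pc u=0$, then $\Pc w=0$ by \eqref{prim-eq}. The estimate applies to
$w$, so $w=0$ and $u=0$. Thus $\Pc$ is injective.

Next, $\Pc(H^1(0,T;V))$ is dense in $Z$. Indeed, suppose that $p\in L_2(0,T;V)$ and
$h\in H$ satisfy
\begin{equation}\label{annih-eq}
  \int_0^T\big(\ip{u'}{p}+a(u,p)\big)\,dt+\ip{u(0)}{h}=0\qquad\text{for all $u\in H^1(0,T;V)$}.
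\end{equation}
Put $q(t)=\int_t^Tp\,ds$ and take $u(t)=\int_0^tq\,ds$. Then $u'=q$, $q'=-p$ and
$u(0)=q(T)=0$, so by \eqref{product-eq} the real part of \eqref{annih-eq} reads
\begin{equation}
  \tfrac12|q(0)|^2+\int_0^T\Re a(q,q)\,dt=0.
\end{equation}
Hence $q=0$ and $p=0$. Constant functions $u$ in \eqref{annih-eq} now give $h\perp V$, so
$h=0$.

Given $(f,x)\in Z$, we may therefore choose $u_k\in H^1(0,T;V)$ with $\Pc u_k\to(f,x)$.
By the estimate, $(u_k)$ is a Cauchy sequence in $X$. Its limit satisfies $\Pc u=(f,x)$
and \eqref{energy-eq}. Since $\Pc$ is injective, every $u\in X$ arises in this way.
\end{proof}

\subsection{The Semigroups and the Solution Formula}
For $x\in H$ we set $E(t)x=u(t)$, where $\Pc u=(0,x)$. By uniqueness this does not depend
on the choice of $T\ge t$, and $E(t+s)=E(t)E(s)$ because $u(\cdot+s)$ is the solution
starting at $u(s)$. So Proposition~\ref{ivp-prop} shows that $E(t)$ is a $C_0$-semigroup
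on $H$, with norms at most $C$.

\begin{Proposition}\label{sg-prop}
The family $E(t)$ extends to a bounded $C_0$-semigroup on $V^*$ that commutes with
$\A^{-1}$. The generator is $-A$ on $H$ and $-\A$ on $V^*$. For $(f,x)\in Z$, the solution
of $\Pc u=(f,x)$ is
\begin{equation}\label{Duhamel-eq}
  u(t)=E(t)x+\int_0^tE(t-s)f(s)\,ds,\qquad 0\le t\le T.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Extension.} Let $x\in H$ and $u(t)=E(t)x$. Let $w$ be the primitive in
\eqref{prim-eq}, and put $v(t)=tu(t)$. Then $\Pc w=(x,0)$ and $\Pc v=(u,0)=(w',0)$.
Writing $L_2$ for $L_2(0,T;V^*)$, we use the Cauchy--Schwarz inequality and then
\eqref{energy-eq} twice:
\begin{equation}
  T\|E(T)x\|_*=\|v(T)\|_*\le\sqrt T\,\|v'\|_{L_2}\le C\sqrt T\,\|w'\|_{L_2}\le C^2T\|x\|_*.
\end{equation}
Here $T>0$ is arbitrary and $H$ is dense in $V^*$. So each $E(t)$ extends to $V^*$ with
norm at most $C^2$, and the semigroup law and the continuity of orbits carry over.

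\emph{Generators.} The relation $\Pc w=(x,0)$ says that $\A w(t)=x-E(t)x$. It also gives
$\Pc(\A^{-1}x-w)=(0,\A^{-1}x)$, that is, $\A^{-1}x-w(t)=E(t)\A^{-1}x$. Hence
\begin{equation}\label{gen-eq}
  \A^{-1}\,\frac{I-E(t)}{t}\,x=\frac1t\int_0^tE(s)x\,ds=\frac{I-E(t)}{t}\,\A^{-1}x.
\end{equation}
By continuity this holds for all $x\in V^*$; in particular $E(t)$ commutes with
$\A^{-1}$. Let $B$ be $H$ or $V^*$, and let $G$ be the generator on $B$. For $x\in B$ the
middle term tends to $x$ in $B$ as $t\to0^+$. So the second equality gives
$\A^{-1}x\in D(G)$ and $G\A^{-1}x=-x$, while the first gives $x=-\A^{-1}Gx$ when
$x\in D(G)$. Thus $D(G)=\A^{-1}(B)$, and $G=-\A$ there.

\emph{The formula.} By linearity we may take zero initial data. If
$f=\mathbf 1_{[r,T]}\,\xi$ with $\xi\in H$ and $0\le r\le T$, then \eqref{prim-eq} and a
translation show that the solution is $0$ for $t\le r$ and $\int_0^{t-r}E(s)\xi\,ds$ for
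$t\ge r$. This agrees with \eqref{Duhamel-eq}. Such $f$ span a dense subspace of
$L_2(0,T;V^*)$. For general $f$ the integrand in \eqref{Duhamel-eq} is therefore an
a.e.\ limit of piecewise continuous functions, and its norm is at most $C^2\|f(s)\|_*$.
So for fixed $t$ both sides of \eqref{Duhamel-eq} are bounded linear maps
$L_2(0,T;V^*)\to V^*$, and they coincide by density.
\end{proof}

From now on $E(t)$ is written $e^{-tA}$ on $H$ and $e^{-t\A}$ on $V^*$.

\subsection{Injectivity}
Rescaling time has the same effect as multiplying $a$ by a constant, and $\Pc$ depends
affinely on that constant. This observation yields backward uniqueness.

\begin{Proposition}\label{inj-prop}
The map $t\mapsto e^{-tA}$ is real analytic from $\,]0,\infty[\,$ to $\B(H)$, and
$e^{-TA}$ is injective.
\end{Proposition}

\begin{proof}
For $\lambda>0$, Proposition~\ref{ivp-prop} applies to the form $\lambda a$, so
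$\Pc_\lambda u=(u'+\lambda\A u,u(0))$ is an isomorphism $X\to Z$. With
$\mathcal Ru=(\A u,0)$ we have $\Pc_\lambda=\Pc_\mu+(\lambda-\mu)\mathcal R$. For
$\lambda$ near any $\mu>0$ there is thus a norm convergent Neumann series
\begin{equation}
  \Pc_\lambda^{-1}=\sum_{k=0}^\infty(\mu-\lambda)^k(\Pc_\mu^{-1}\mathcal R)^k\,\Pc_\mu^{-1}.
\end{equation}
But $\Pc_\lambda^{-1}(0,x)$ is the function $t\mapsto e^{-\lambda tA}x$. Evaluation at
$t=T$ is bounded $X\to H$, so $\lambda\mapsto e^{-\lambda TA}$ is real analytic in
$\B(H)$.

If $e^{-TA}x=0$, the real analytic function $t\mapsto\ip{e^{-tA}x}{x}$ vanishes for
$t\ge T$ by the semigroup law. Hence it vanishes for all $t>0$, and $t\to0^+$ gives
$|x|^2=0$.
\end{proof}

\section{Abstract Final Value Problems}\label{fvp-sect}

It remains to exchange initial for final states, which is done as in \cite{ChJo18}.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
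The two terms in \eqref{Duhamel-eq} are $\Pc^{-1}(0,x)$ and $\Pc^{-1}(f,0)$, so both lie
in $X$. In particular $y_f\in H$. The rest of (i) is contained in
Propositions~\ref{sg-prop} and \ref{inj-prop}.

Since $e^{-TA}$ is injective, the map
\begin{equation}
  \Psi(f,x)=(f,\,e^{-TA}x+y_f)
\end{equation}
is a linear bijection of $Z$ onto $Y$, with $\Psi^{-1}(f,u_T)=(f,e^{TA}(u_T-y_f))$. By
\eqref{Duhamel-eq} at $t=T$,
\begin{equation}
  \Psi\Pc u=(u'+\A u,\,u(T))\qquad\text{for $u\in X$}.
\end{equation}
So \eqref{fvp} is the equation $\Psi\Pc u=(f,u_T)$, and $\Psi\Pc$ maps $X$ bijectively
onto $Y$. This proves (ii), as \eqref{sol-eq} is formula \eqref{Duhamel-eq} for
$u=\Pc^{-1}\Psi^{-1}(f,u_T)$.

For this $u$, definition \eqref{Y-eq} reads
$\|(f,u_T)\|_Y^2=|u(T)|^2+\|\Pc u\|_Z^2$, and $|u(T)|\le C\|\Pc u\|_Z$ by
\eqref{energy-eq}. Hence the term $|u_T|^2$ may be deleted, and $\Psi$ is an isomorphism
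of normed spaces. So $Y$ is complete, with a norm that comes from an inner product, and
$\Psi\Pc\colon X\to Y$ is an isomorphism. This proves (iii).
\end{proof}

\section{The Heat Equation With Final Data}\label{heat-sect}

The only additional tool is the trace theorem \cite[Ch.~1]{LiMa72}: the trace
$\gamma_0\colon H^1(\Omega)\to H^{1/2}(\Gamma)$ is bounded, has a bounded right inverse,
and has null space $H^1_0(\Omega)$. The boundary condition in \eqref{heat-fvp} means that
$\gamma_0u(t)=g(t)$ for a.e.\ $t$, and $X=\{\,u\in X_1\mid\gamma_0u=0\,\}$.

As in \cite{ChJo18}, $H^{1/2}(S)$ consists of the restrictions to $S$ from
$H^{1/2}(\partial\Omega_1)$, with the quotient norm, where $\Omega_1\subset\R^{n+1}$ is a
smooth bounded open set that coincides with $Q$ for $0<t<T$. The trace theorem for
$\Omega_1$ therefore provides a bounded linear map $g\mapsto\tilde g$ from $H^{1/2}(S)$ to
$H^1(Q)\hookrightarrow X_1$ with $\gamma_0\tilde g=g$. We also note that
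\begin{equation}\label{K0-eq}
  K_0\gamma_0v=v+\A^{-1}\Delta v\qquad\text{for $v\in H^1(\Omega)$},
\end{equation}
since the right-hand side is harmonic and has the same trace as $v$.

\begin{proof}[Proof of Theorem~\ref{heat-thm}]
We subtract a lifting of $g$ that itself solves the heat equation, namely
\begin{equation}
  u_g=\tilde g-\Pc^{-1}\big(\partial_t\tilde g-\Delta\tilde g,\ \tilde g(0)\big).
\end{equation}
The map $g\mapsto u_g$ is linear and bounded $H^{1/2}(S)\to X_1$, and
$u_g'=\Delta u_g$, $\gamma_0u_g=g$, $u_g(0)=0$.

The function $v=\A^{-1}u_g$ lies in $H^1(0,T;V)$, and $v(0)=0$. By \eqref{K0-eq},
\begin{equation}
  v'+\A v=\A^{-1}\Delta u_g+u_g=K_0g\in L_2(0,T;H).
\end{equation}
So \eqref{Duhamel-eq} gives, with a Bochner integral in $H$,
\begin{equation}\label{input-eq}
  A^{-1}u_g(t)=\int_0^te^{-(t-s)A}K_0g(s)\,ds.
\end{equation}
By Proposition~\ref{inj-prop} the semigroup is differentiable in $\B(H)$ at each
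$\varepsilon>0$, so $Ae^{-\varepsilon A}\in\B(H)$ by the definition of the generator. We
apply this operator to \eqref{input-eq} at the time $t-\varepsilon$. As $A^{-1}$ commutes
with the semigroup, the result is
\begin{equation}
  e^{-\varepsilon A}u_g(t-\varepsilon)
  =-\int_0^{t-\varepsilon}\Delta e^{(t-s)\Delta_D}K_0g(s)\,ds,\qquad 0<\varepsilon<t.
\end{equation}
The left-hand side tends to $u_g(t)$ in $H$ for $\varepsilon\to0^+$, because
$u_g\in C([0,T];H)$. Hence the limit \eqref{zg-eq} exists, and $z_g=-u_g\in X_1$.

Consequently $u\in X_1$ solves \eqref{heat-fvp} if and only if $u+z_g$ lies in $X$ and
solves \eqref{fvp} with the data $(f,u_T+z_g(T))$. Theorem~\ref{main-thm} now yields the
criterion \eqref{ccg-eq}, uniqueness, and \eqref{solg-eq} with all terms in $X_1$.
Finally, $|z_g(T)|\le\|z_g\|_{X_1}\le c\|g\|_{H^{1/2}(S)}$ shows that
$(f,g,u_T)\mapsto((f,u_T+z_g(T)),g)$ is an isomorphism of $Y_1$ onto
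$Y\oplus H^{1/2}(S)$. So $Y_1$ is a Hilbert space, and
$\|u\|_{X_1}\le\|u+z_g\|_{X_1}+\|z_g\|_{X_1}\le c\|(f,g,u_T)\|_{Y_1}$.
\end{proof}

\section{Final Remarks}\label{final-sect}

\subsection{Applicability}
No complex analysis has been used, so the proofs are equally valid in real Hilbert spaces.

They also cover coercive forms, for which $\Re a(v,v)\ge\alpha\|v\|^2-k|v|^2$.
Multiplication by $e^{-kt}$ is an automorphism of $X$ and of $L_2(0,T;V^*)$. It turns
\eqref{fvp} into the same problem for $\A+k$, whose form satisfies \eqref{form-eq}, and
$e^{-t\A}=e^{kt}e^{-t(\A+k)}$. So Theorem~\ref{main-thm} persists, with a constant that
may depend on $T$. This is the extension obtained in \cite[Thm.~1]{Joh19b}.

\subsection{Notes}\label{notes-ssect}
Both theorems, with their data spaces and compatibility conditions, are due to Christensen
and Johnsen \cite{ChJo18}. From that paper we have also kept the reduction to the Cauchy
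problem in Section~\ref{fvp-sect}, the idea of deducing injectivity from analyticity in
time, and the use of \eqref{K0-eq}. For earlier results on backward uniqueness, see Lions
and Malgrange \cite{LiMl60}.

Proposition~\ref{ivp-prop} is the autonomous case of Lions' theorem; cf.\
\cite[Ch.~3]{LiMa72}. Existence proofs by an a priori estimate and density of the range
are classical, and so are time primitives as test functions; both are familiar from the
work of Ladyzhenskaya, cf.\ \cite{LSU68}. A related proof by inf--sup conditions is
reviewed by Saito \cite{Sai17}. In the arrangement above, continuity in $H$ comes from
the completeness of $X$, so Lions' embedding of $L_2(0,T;V)\cap H^1(0,T;V^*)$ into
$C([0,T];H)$ is not needed.

Proposition~\ref{sg-prop} is an instance of the principle that maximal regularity implies
generation of a semigroup; see Dore \cite{Dor93}, and LeCrone and Simonett \cite{LeSi11}.
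The weight $t$ in its proof is a customary device for parabolic smoothing estimates. For
time-dependent forms, Auscher and Baadi \cite{AuBa24} likewise define the propagator from
the weak solutions, and they obtain a representation formula with weakly defined
integrals.

The rescaling in Proposition~\ref{inj-prop} is the linear case of the parameter trick of
Masuda \cite{Mas80} and Angenent \cite{Ang90}, with a Neumann series in place of the
implicit function theorem. Formula \eqref{input-eq} is known in boundary control theory;
see Balakrishnan \cite{Bal76} and Washburn \cite{Was79}. The works in this subsection are
cited for attribution, and the proofs above do not rely on their results.

\end{document}
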